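\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}%
\begin{minipage}[c]{0.88\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title[Finite partitions and commutators]%
{Finite partitions, and spans of commutators\\
and of square-zero elements in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that in every $C^*$-algebra $A$, the linear span $[A,A]$
of the commutators is a perfect Lie algebra, that the linear span $N$
of the square-zero elements is a Lie ideal, and that every nilpotent
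element lies in $N$. No closures are taken. This answers a question of
Robert and two questions of Gardella and Thiel. The first result is a
case of a more general one: the values on $A$ of any polynomial that is
not scalar-valued on $2\times 2$ matrices span a space containing
$[A,A]$. We also find that the commutator ideal of $A$ is always
semiprime.

The first step resembles a device used by Bergman on infinite direct
products, that of regrouping an infinite family into a few blocks. As an
application, we get a version of one of his theorems on factorization through
finitely many ultraproducts in which the center need not be divided out.

Robert also asked whether $N=[A,A]$. We do not settle this, but show that
it holds if and only if every homomorphic image of $A$ that is a domain
is commutative.
\end{abstract}
\maketitle

\section{Ideals that need not be closed}\label{S.ideals}

We begin with notation, the questions to be studied, and the known facts
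we shall call on. (For general background on $C^*$-algebras,
see~\cite{Ped}.)

\begin{definition}\label{D.basic}
Throughout, $A$ is a complex $C^*$-algebra, not necessarily unital, and
$\tilde A$ is $A$ if $A$ is unital, and its unitization otherwise.
Subspaces and ideals are not assumed closed.

For $X,Y\subseteq A$, we write $XY$ and $[X,Y]$ for the linear spans of
the elements $xy$, respectively $[x,y]=xy-yx$ $(x\in X,\ y\in Y)$, and
$\Id(X)$ for the two-sided ideal generated by $X$. A \emph{Lie ideal} is
a subspace $L$ with $[A,L]\subseteq L$. We put
\[
N=\mathrm{span}\{z\in A\mid z^2=0\},\qquad
K=\Id([A,A]),\qquad K_0=\Id(N).
\]

A proper ideal $P$ is \emph{prime} if $xAy\subseteq P$ implies $x\in P$
or $y\in P$, and an ideal is \emph{semiprime} if it is the intersection
of a \textup{(}possibly empty\textup{)} family of prime ideals. A
\emph{domain} is a nonzero algebra, not necessarily unital or commutative,
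without zero divisors.
\end{definition}

The following have been asked about an arbitrary $C^*$-algebra $A$.
\stmt{q.perfect}{(\cite[Question~3.5]{GT})\quad
Is $[[A,A],[A,A]]=[A,A]$?}
\stmt{q.Lie}{(Robert; see \cite[Question~2.5]{Rob},
\cite[Question~4.1]{GT})\quad Is $N$ a Lie ideal?}
\stmt{q.nil}{(\cite[Question~4.5]{GT})\quad
Does every nilpotent element of $A$ lie in $N$?}
\stmt{q.Robert}{(Robert; same references as~\eqref{q.Lie})\quad
Is $N=[A,A]$?}

The spaces $N$, $[[A,A],[A,A]]$ and $[A,A]$ are known to have the same
closure (\cite{AEVBS}, \cite{Rob}, \cite[Corollary~4.6]{GT}), so the
difficulty lies in getting by with finite sums. All four answers are
known to be positive when $A$ is unital and has no characters
\cite[Theorem~4.2]{Rob}, and more generally when $A$ is zero-product
balanced \cite[Theorem~5.3]{GT_zero}. The answer to~\eqref{q.perfect} is
also known to be positive when $K=A$ \cite[Corollary~3.4]{GT}. I know of
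no earlier answer to any of them in general. We shall answer
\eqref{q.perfect}--\eqref{q.nil} affirmatively for all $A$, in
Corollary~\ref{C.perfect} and Theorems~\ref{T.Lie} and~\ref{T.nil}.
Question~\eqref{q.Robert} will only be reformulated,
in~\S\ref{S.thoughts}.

We shall use two standard forms of polar decomposition
(see \cite[\S1.4]{Ped}, \cite[Proposition~2.1]{GKT}).
\stmt{d.polar}{Each $x\in A$ can be written $v|x|$ with $v\in A^{**}$ a
partial isometry, $v^*x=|x|$, and $v|x|^\alpha\in A$ for all $\alpha>0$.
If $xx^*\leq a$ and $0<\alpha<1/2$, then $x\in a^\alpha A$.}

Call an ideal $J$ \emph{hereditary} if $0\leq a\leq b\in J$ implies
$a\in J$. Gardella, Kitamura and Thiel call $J$ a \emph{Dixmier ideal} if
it is hereditary, is spanned by its positive elements, and satisfies
$x^*x\in J\iff xx^*\in J$. We need three of their results.
\stmt{d.semiprime}{(\cite[Theorem~A, Corollary~B]{GKT})\quad For an ideal
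$J$, the following are equivalent: $J$ is semiprime; $J^2=J$; $J^m=J^n$
for some positive integers $m\neq n$; $J$ is closed under roots of
positive elements. Such an ideal is hereditary and is spanned by its
positive elements.}
\stmt{d.powers}{(\cite[\S3]{GKT})\quad If $E$ is a Dixmier ideal and
$s>0$, there is a unique Dixmier ideal $E^s$ whose positive elements are
the $s$-th powers of those of $E$. One has $E^sE^t=E^{s+t}$ and
$(E^s)^t=E^{st}$.}
\stmt{d.envelope}{(\cite[\S4]{GKT})\quad For every ideal $J$ there is a
Dixmier ideal $E$ with $E^{1+\varepsilon}\subseteq J\subseteq E$ for all
$\varepsilon>0$.}

Note that by~\eqref{d.powers}, $E^s\subseteq E^t$ when $s\geq t$. Note
also that by~\eqref{d.polar} and~\eqref{d.semiprime}, a semiprime ideal
contains $x$ as soon as it contains $x^*x$ or $xx^*$.

The last tool is purely algebraic, and goes back to Herstein \cite{Her}.
It rests on an identity that we will use again,
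\begin{equation}\label{d.identity}
[a,uv]\ =\ [au,v]+[va,u].
\end{equation}

\begin{lemma}\label{L.Herstein}
If $L$ is a Lie ideal of $A$, then $\Id([L,L])\subseteq L+L^2$, and
$[A,\Id([L,L])]\subseteq L$.
\end{lemma}

\begin{proof}
By~\eqref{d.identity}, $[A,L+L^2]\subseteq L$, so it suffices to prove
the first assertion. For $u,v\in L$ and $a\in\tilde A$ we have
$[u,v]a=[u,va]-v[u,a]\in L+L^2$. Hence for $b\in\tilde A$, the element
$b[u,v]a=[b,[u,v]a]+[u,v]ab$ also lies in $L+L^2$.
\end{proof}

\section{Finite partitions, and double commutators}\label{S.partition}

In \cite[\S3]{Ber}, Bergman carries results about small direct products
over to large ones by partitioning the index set, and treating the
subproduct over each block as a single factor. We shall do something similar with
a sum. We will expand a commutator as an infinite series, each term of
which is a double commutator. That alone only puts it in the closure of
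$[A,[A,A]]$. But the index set will have a partition into finitely many
blocks, such that the sum over each block is a single double commutator.

Fix $h\in A$ with $h\geq 0$ and $\|h\|\leq 1$. For closed intervals
$U,U'\subseteq[0,1]$, let $A(U,U')$ be the closed linear span of the
elements $a(h)\,x\,b(h)$, where $x\in A$, and $a,b\in C[0,1]$ vanish
outside $U$ and $U'$ respectively. This space is stable under left and
right multiplication by continuous functions of $h$.

Let us say that a continuous real function $f$ on $[0,1]$ \emph{separates
$U$ from $U'$ by $\gamma$} if the intervals $f(U)$ and $f(U')$ are at
distance at least $\gamma$ from each other. The next lemma is a classical
formula of Heinz~\cite{Heinz}.

\begin{lemma}\label{L.solve}
Suppose $f$ separates $U$ from $U'$ by $\gamma>0$. Then every
$y\in A(U,U')$ has the form $[f(h),w]$, where $w\in A(U,U')$ and
$\|w\|\leq\|y\|/\gamma$.
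\end{lemma}

\begin{proof}
Changing the sign of $f$ if necessary and adding a constant, we may assume
$f\geq\gamma$ on $U$ and $f\leq 0$ on $U'$. Let $p=\max(f,\gamma)$ and
$q=\min(f,0)$. Then $[f(h),w]=p(h)w-wq(h)$ for all $w\in A(U,U')$, and
$w=\int_0^\infty e^{-tp(h)}\,y\,e^{tq(h)}\,dt$ has the required
properties.
\end{proof}

For integers $j\geq 0$ and $0\leq i\leq 2^j$, let
\[
U_{ji}=[(i-1)2^{-j},(i+1)2^{-j}]\cap[0,1],\qquad
\varphi_{ji}(t)=\max(0,\,1-|2^jt-i|).
\]
Thus $\varphi_{ji}$ vanishes outside $U_{ji}$, and
$\sum_i\varphi_{ji}=1$ on $[0,1]$ for each $j$. Our partition will come
from the following case of Assouad's embedding theorem \cite{Ass}.
\stmt{d.Assouad}{There exist a constant $C\geq 1$ and finitely many real
functions $f_1,\dots,f_R$ on $[0,1]$ such that for all $t,t'\in[0,1]$,
\[
|t-t'|^{1/3}\ \leq\ \max_r|f_r(t)-f_r(t')|\ \leq\ C\,|t-t'|^{1/3}.
\]}
We may assume $f_r(0)=0$, so that $f_r(h)\in A$. Fix an integer
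$M\geq(2C+1)^3$, and let
\[
S\ =\ \{(j,i,i')\mid j\geq 1,\ \ 0\leq i,i'\leq 2^j,\ \
M<|i-i'|\leq 2M+2\}.
\]

\begin{lemma}\label{L.partition}
There is a partition $S=S_1\cup\dots\cup S_R$ such that whenever
$(j,i,i')\in S_r$, the function $f_r$ separates $U_{ji}$ from $U_{ji'}$
by $2^{-j/3}$.
\end{lemma}

\begin{proof}
For $(j,i,i')\in S$, the points $i2^{-j}$ and $i'2^{-j}$ are more than
$M2^{-j}$ apart, so the values of some $f_r$ at these points differ by at
least $(2C+1)2^{-j/3}$. Put $(j,i,i')$ into $S_r$ for the least such $r$.
On $U_{ji}$, the function $f_r$ stays within $C2^{-j/3}$ of
$f_r(i2^{-j})$, and likewise on $U_{ji'}$. This leaves a gap of at least
$2^{-j/3}$.
\end{proof}

(The expansion used in the next proof is a Whitney decomposition of the
square away from its diagonal, of a kind familiar in the theory of double
operator integrals; cf.~\cite{BS}.)

\begin{proposition}\label{P.double}
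For $h$ as above and every $x\in A$, there exist $w_1,\dots,w_R\in A$ with
\begin{equation}\label{d.double}
[h,x]\ =\ \sum_{r=1}^R\,[f_r(h),[f_r(h),w_r]].
\end{equation}
Hence $[A,A]=[A,[A,A]]$.
\end{proposition}

\begin{proof}
We first record an estimate.
\stmt{d.level}{Fix $j$. If for each pair $(i,i')$ with
$|i-i'|\leq 2M+2$ we are given an element of $A(U_{ji},U_{ji'})$ of norm
$\leq\eta$, then the sum of these elements has norm $\leq 3(4M+5)\eta$.}
To see this, sort the pairs into at most $3(4M+5)$ classes, according to
the value of $i-i'$ and the residue of $i$ modulo~$3$. Within a class, the
intervals $U_{ji}$ are pairwise disjoint, and so are the $U_{ji'}$. Hence
elements $y,y'$ belonging to different pairs in the class satisfy
$y^*y'=y'y^*=0$. So the norm of the sum over the class is the largest of
the norms of its terms.

Assume without loss of generality that $\|x\|\leq 1$, and put
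\[
x_{jii'}=\varphi_{ji}(h)\,x\,\varphi_{ji'}(h),\qquad
x_j=\sum_{|i-i'|\leq M}x_{jii'}.
\]
Since $\|(h-i2^{-j})\varphi_{ji}(h)\|\leq 2^{-j}$, we have
\begin{equation}\label{d.small}
\|[h,x_{jii'}]\|\ \leq\ (|i-i'|+2)\,2^{-j}.
\end{equation}
So by~\eqref{d.level}, $[h,x_j]\to 0$ as $j\to\infty$. As $x_0=x$, it
follows that
\begin{equation}\label{d.telescope}
[h,x]\ =\ \sum_{j\geq 1}\,[h,\,x_{j-1}-x_j].
\end{equation}

Let us compute $x_{j-1}-x_j$. Each $\varphi_{j-1,k}$ is linear between
consecutive points $i2^{-j}$, hence equals
$\sum_i\varphi_{j-1,k}(i2^{-j})\,\varphi_{ji}$. Therefore
$x_{j-1}=\sum_{i,i'}e_{jii'}\,x_{jii'}$, where
\[
e_{jii'}\ =\ \sum_{|k-k'|\leq M}
\varphi_{j-1,k}(i2^{-j})\,\varphi_{j-1,k'}(i'2^{-j}).
\]
Without the restriction on $k-k'$, this sum would equal $1$, so
$0\leq e_{jii'}\leq 1$. A term of the unrestricted sum can be nonzero only
if $|i-2k|\leq 1$ and $|i'-2k'|\leq 1$, in which case $2|k-k'|$ differs
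from $|i-i'|$ by at most~$2$. Hence $e_{jii'}=1$ if $|i-i'|\leq M$, and
$e_{jii'}=0$ if $|i-i'|>2M+2$. Thus $x_{j-1}-x_j$ is the sum of the
elements $e_sx_s$, for $s$ ranging over the members of $S$ with first
coordinate~$j$.

For $s=(j,i,i')\in S$, let $y_s=e_s[h,x_s]$. This lies in
$A(U_{ji},U_{ji'})$, and by~\eqref{d.small} has norm
$\leq(2M+4)2^{-j}$. If $s\in S_r$, then Lemma~\ref{L.partition} and two
applications of Lemma~\ref{L.solve} give $u_s\in A(U_{ji},U_{ji'})$ with
\[
y_s=[f_r(h),[f_r(h),u_s]],\qquad \|u_s\|\leq(2M+4)\,2^{-j/3}.
\]
By~\eqref{d.level}, the sum of those $u_s$ $(s\in S_r)$ whose index has
first coordinate $j$ has norm at most a constant times $2^{-j/3}$. So we
can add up these sums over $j$, getting an element $w_r\in A$.
Now~\eqref{d.telescope} gives~\eqref{d.double}.

The final assertion follows because $A$ is spanned by its positive
contractions.
\end{proof}

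\section{Strengthening results from \cite{GT} and \cite{GT_gen}}
\label{S.perfect}

Proposition~\ref{P.double} does not by itself answer~\eqref{q.perfect}:
the algebra of upper triangular $2\times 2$ matrices satisfies its final
conclusion, yet all its commutators commute. What a $C^*$-algebra has in
addition is square roots.

\begin{theorem}\label{T.semiprime}
The commutator ideal $K$ of any $C^*$-algebra $A$ satisfies $K^2=K$.
Equivalently, it is semiprime.
\end{theorem}

\begin{proof}
Using~\eqref{d.envelope}, take a Dixmier ideal $E$ with
$E^{5/4}\subseteq K\subseteq E$. Every positive element of $E$ has the
form $b^2$ with $b\in E^{1/2}$. For $a\in A$ we have
$[a,b]\in K\subseteq E$, so
\[
[a,b^2]\ =\ [a,b]\,b+b\,[a,b]\ \in\ E^{3/2}.
\]
As $E$ is spanned by its positive elements, $[A,E]\subseteq E^{3/2}$.
By Proposition~\ref{P.double}, $[A,A]=[A,[A,A]]\subseteq[A,E]$, so we get
\[
E^{5/4}\ \subseteq\ K\ \subseteq\ E^{3/2}\ \subseteq\ E^{5/4}.
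\]
Taking fourth powers gives $E^5=E^6$, whence $E^2=E$
by~\eqref{d.semiprime}. Thus $E=E^2\subseteq K\subseteq E$, and $K=E$ is
idempotent.
\end{proof}

By a \emph{polynomial} we shall mean a polynomial over $\C$ in finitely
many noncommuting variables, with zero constant term. We write $f(A)$ for
the set of values of $f$ on $A$. (Spans of such sets were studied for
matrix algebras by Bre\v{s}ar and Klep \cite{BK}, and for $C^*$-algebras
by Robert \cite{Rob}. Passing through Lie ideals, as below, is their
method.)

\begin{theorem}\label{T.poly}
Let $A$ be any $C^*$-algebra, and $f$ a polynomial.\\[.2em]
\textup{(i)}\ \ If $f$ has a nonzero value on $M_2(\C)$, then
$K\subseteq\Id(f(A))$.\\[.2em]
\textup{(ii)}\ If $f$ has a nonscalar value on $M_2(\C)$, then
$[A,A]\subseteq\mathrm{span}\,f(A)$.
\end{theorem}

\begin{proof}
For~(i), we first recall why there is an $m\geq 1$ such that every
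associative $\C$-algebra satisfying the identity $f=0$ also satisfies
$[x,y]^m=0$. Let $F$ be the free algebra on $x,y$ in the variety of
nonunital algebras defined by $f=0$. By Posner's theorem (see \cite{Row}),
each prime homomorphic image of $F$ satisfies the same identities as some
$M_d(\C)$, and our hypothesis forces $d=1$. So $[x,y]$ lies in every prime
ideal of $F$, and hence is nilpotent.

Let $Q=\Id(f(A))$, and take a Dixmier ideal $E$ with
$E^2\subseteq Q\subseteq E$. The space $[A,A]$ is spanned by self-adjoint
commutators $c$. For each of these, the preceding paragraph, applied to
$A/Q$, gives $|c|^{2m}=c^{2m}\in Q\subseteq E$. Hence
$|c|\in E^{1/(2m)}$. That ideal is hereditary, so it contains the positive
and negative parts of $c$, and thus $c$. So $K\subseteq E^{1/(2m)}$, and
by Theorem~\ref{T.semiprime},
\[
K\ =\ K^{4m}\ \subseteq\ E^2\ \subseteq\ Q.
\]

For~(ii), let $L=\mathrm{span}\,f(A)$. Given $a,x_1,\dots,x_n\in A$, the
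element $f(x_1+t[a,x_1],\dots,x_n+t[a,x_n])$ is a polynomial function of
$t\in\C$ with values in $L$, so its coefficients lie in $L$. The
coefficient of $t$ is $[a,f(x_1,\dots,x_n)]$. Hence $L$ is a Lie ideal.

The same argument shows that the span of the values of $f$ on $M_2(\C)$ is
a Lie ideal of $M_2(\C)$. As it contains a nonscalar matrix, it contains
$\mathfrak{sl}_2(\C)$. So the commutator of two copies of $f$, written in
disjoint sets of variables, satisfies the hypothesis of~(i), and we get
$K\subseteq\Id([L,L])$. By Proposition~\ref{P.double} and
Lemma~\ref{L.Herstein},
\[
[A,A]\ \subseteq\ [A,K]\ \subseteq\ [A,\Id([L,L])]\ \subseteq\ L.\qedhere
\]
\end{proof}

\begin{corollary}[answer to~\eqref{q.perfect}]\label{C.perfect}
Every $C^*$-algebra $A$ satisfies
\[
[[A,A],[A,A]]=[A,A]\qquad\mbox{and}\qquad K=[A,A]^2.
\]
\end{corollary}

\begin{proof}
The first equation is Theorem~\ref{T.poly}(ii) for
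$f=[[X_1,X_2],[X_3,X_4]]$. For the second, let $L=[A,A]$. Then
$L=[L,L]\subseteq L^2$, so Lemma~\ref{L.Herstein} gives
$K=\Id([L,L])\subseteq L+L^2=L^2\subseteq K$.
\end{proof}

Under the hypothesis $K=A$, the first of these equations is
\cite[Corollary~3.4]{GT}, and the second is proved in~\cite{GT_gen}.

\section{Square-zero elements}\label{S.square}

The space $N$ is clearly closed under taking adjoints, and under
conjugation by invertible elements of $\tilde A$. We will also use
\stmt{d.NN}{(\cite[Theorem~4.2]{GT})\quad $N=[N,N]$.}

Fix $z\in A$ with $z^2=0$, and write $z=v|z|$ as in~\eqref{d.polar}. The
elements $p_1=|z^*|$ and $p_2=|z|$ have product zero. Let
\[
D_{ij}=\overline{p_iAp_j},\qquad D=D_{11}+D_{12}+D_{21}+D_{22}.
\]
Then $D$ is a $C^*$-subalgebra of $A$ containing $z$, and
$D\tilde AD\subseteq D$. Writing $B=D_{22}$, we have $D_{12}=vB$,
$D_{21}=Bv^*$ and $D_{11}=vBv^*$. This lets us identify $D$ with $M_2(B)$,
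so that $D_{ij}=Be_{ij}$. All elements of $D_{12}$ and of $D_{21}$ have
square zero.

\begin{lemma}\label{L.D}
With the above notation,\\[.2em]
\textup{(i)}\ \ \ $[D,D]\subseteq N$,\\[.2em]
\textup{(ii)}\ \ $[ND,D]\subseteq N$,\\[.2em]
\textup{(iii)}\ $AD\subseteq ND$.
\end{lemma}

\begin{proof}
(i) By~\eqref{d.NN}, for $b,b'\in B$ the space $N$ contains
$[be_{12},b'e_{21}]=bb'e_{11}-b'be_{22}$. Since $B$ is spanned by squares,
the case $b=b'$ shows that $N\supseteq B(e_{11}-e_{22})$. The general case
then gives $N\supseteq[B,B]e_{11}$. So $N$ contains every member of
$M_2(B)$ whose two diagonal entries have sum in $[B,B]$. Every commutator
in $M_2(B)$ has this property.

(ii) Fix $y\in N$. For $d,d',d''\in D$ we have
\begin{equation}\label{d.balanced}
[y\,dd',\,d'']-[yd,\,d'd'']\ =\ [d',\,d''yd]\ \in\ [D,D].
\end{equation}
I claim that consequently
\stmt{d.welldef}{if $d_i,d_i'\in D$ are finitely many elements with
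$\sum_id_id_i'=0$, then $\sum_i[yd_i,d_i']\in[D,D]$.}
Indeed, let $e=(\sum_id_id_i^*)^{1/6}$. By~\eqref{d.polar}, applied in
$D$, we can write $d_i=e^2u_i$ with $u_i\in D$. The element
$w=\sum_iu_id_i'$ satisfies $e^2w=0$, hence $(ew)^*(ew)=0$, hence $ew=0$.
By~\eqref{d.balanced}, $[yd_i,d_i']\equiv[ye,\,eu_id_i']$ modulo $[D,D]$,
and the sum of the right-hand sides is $[ye,ew]=0$. This
proves~\eqref{d.welldef}.

Next, let $s$ be any positive element of $D$, and put
\[
b=(s(1+s)^{-1})^{1/2},\qquad c=b(1-b^2)^{-1}.
\]
Then $b,c\in D$, $\|b\|<1$, and $cb=s$. We compute
\begin{align*}
(1+b)\,y\,(1+b)^{-1}+(1-b)\,y\,(1-b)^{-1}-2y\
&=\ 2(y-byb)(1-b^2)^{-1}-2y\\
&=\ 2[yc,b].
\end{align*}
The left-hand side lies in $N$, so $[yc,b]\in N$.

Now given any $d,d'\in D$, write $dd'$ as a linear combination of positive
elements of $D$, and factor each of them as $cb$ in the above way.
By~\eqref{d.welldef}, $[yd,d']$ is congruent modulo $[D,D]$ to the
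corresponding linear combination of the elements $[yc,b]\in N$. So
$[yd,d']\in N$ by~(i).

(iii) The invertible elements $g\in\tilde A$ with $\|g^{-1}-1\|\leq 1/2$
form a neighborhood of $1$, hence span $\tilde A$. So it suffices to show
that $gD\subseteq ND$ for every such $g$. Let $Q$ be the span of the
elements $x\,g^{-1}x'$ with $x\in D_{12}$ and $x'\in D_{21}$. This is an
ideal of the $C^*$-algebra $D_{11}$. Moreover, $gQ\subseteq ND$, because
$g\,x\,g^{-1}x'=(gxg^{-1})\,x'$.

I claim that $Q=D_{11}$. Take a Dixmier ideal $E$ of $D_{11}$ with
$E^2\subseteq Q\subseteq E$. Every positive element of $D_{11}$ has the
form $xx^*$ with $x\in D_{12}$. Being self-adjoint, $E$ contains the real
part of $xg^{-1}x^*$, which is $\geq xx^*/2$. Being hereditary, it
therefore contains $xx^*$. Thus $E=D_{11}$, so
$Q\supseteq D_{11}^2=D_{11}$, as claimed.

Hence $gD_{11}\subseteq ND$, and by symmetry, $gD_{22}\subseteq ND$. Since
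$D=(D_{11}+D_{22})D$, we get $gD\subseteq ND$.
\end{proof}

\begin{theorem}[answer to~\eqref{q.Lie}]\label{T.Lie}
In every $C^*$-algebra $A$, the space $N$ is a Lie ideal. The ideal $K_0$
that it generates is semiprime, and
\[
N\ =\ [A,K_0]\ =\ [K_0,K_0].
\]
\end{theorem}

\begin{proof}
Let $z^2=0$, and let $D$ be as above. By parts~(ii) and~(iii) of
Lemma~\ref{L.D}, $[AD,D]\subseteq N$. Taking adjoints,
$[DA,D]\subseteq N$. Now $z=dd'$, where $d=v|z|^{1/2}$ and $d'=|z|^{1/2}$
lie in $D$. So by~\eqref{d.identity}, for every $a\in A$,
\[
[a,z]\ =\ [ad,d']+[d'a,d]\ \in\ N.
\]
Thus $N$ is a Lie ideal. By~\eqref{d.NN}, $K_0=\Id([N,N])$, so
Lemma~\ref{L.Herstein} gives
$[A,K_0]\subseteq N=[N,N]\subseteq[K_0,K_0]\subseteq[A,K_0]$. In
particular $N\subseteq K_0^2$, so $K_0=K_0^2$, which is semiprime
by~\eqref{d.semiprime}.
\end{proof}

A filter is an intersection of ultrafilters, and a proper filter is an
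ultrafilter when, in every partition of the index set into two parts, one
part is negligible. (This is the case $n=1$ of \cite[Lemma~3]{Ber}.) The
ideal $K_0$ is likewise an intersection of prime ideals, and these obey
the same dichotomy, with the positive and negative parts of a self-adjoint
element in the role of the two parts.

\begin{lemma}\label{L.prime}
Let $P$ be a prime ideal of $A$ containing $K_0$. Then for every
self-adjoint $h\in A$, either $h_+\in P$ or $h_-\in P$, and $A/P$ is a
domain.

Hence $K_0$ is the intersection of all ideals $P$ such that $A/P$ is a
domain.
\end{lemma}

\begin{proof}
Every element $h_+ah_-$ $(a\in A)$ has square zero, hence lies in $P$.
This gives the first assertion.

Suppose $xy\in P$, and let $h=x^*x-yy^*$. If $h_-\in P$, then from
$yy^*\leq x^*x+h_-$ we get
\[
(y^*y)^2\ \leq\ (xy)^*(xy)+y^*h_-\,y\ \in\ P,
\]
so $y\in P$ by~\eqref{d.semiprime}. If $h_+\in P$, we get in the same way
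$(xx^*)^2\leq(xy)(xy)^*+x\,h_+x^*\in P$, so $x\in P$. Thus $A/P$ is a
domain.

The last sentence follows, since $K_0$ is semiprime, and since every
homomorphism to a domain annihilates $N$.
\end{proof}

Robert showed that nilpotent elements lie in $[A,A]$
\cite[Lemma~2.1]{Rob}. The induction below is, as I recall, the one he
used. What is new is that the commutators it produces lie in $N$.

\begin{theorem}[answer to~\eqref{q.nil}]\label{T.nil}
Every nilpotent element of a $C^*$-algebra is a finite sum of square-zero
elements.
\end{theorem}

\begin{proof}
Let $x^n=0$. We use induction on $n$, the case $n\leq 2$ being trivial.
By Lemma~\ref{L.prime}, $x\in K_0$, and hence $|x|^{1/2}\in K_0$
by~\eqref{d.semiprime}. Write $x=v|x|$, and let
\[
u=v|x|^{1/2}\in A,\qquad x'=|x|^{1/2}u\in\overline{|x|A|x|}.
\]
Then $x-x'=[u,|x|^{1/2}]\in[A,K_0]=N$. Also,
\[
|x|^{1/2}\,(x')^{n-1}\,|x|^{1/2}\ =\ v^*x^n\ =\ 0.
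\]
Since $|x|^{1/2}$ is strictly positive in $\overline{|x|A|x|}$, this forces
$(x')^{n-1}=0$. So $x'\in N$ by induction, and $x\in N$.
\end{proof}

\section{Two applications to direct products}\label{S.products}

In this section, $\prod_IA_i$ denotes the $C^*$-algebra of bounded families
$(a_i)_{i\in I}$, where each $a_i$ lies in a $C^*$-algebra $A_i$.

\subsection{Uniform bounds}
Because our results carry no hypotheses on $A$, they can be applied to
products, and so become uniform.

\begin{corollary}\label{C.uniform}
There is an integer $n$ such that in every $C^*$-algebra,\\[.2em]
\textup{(i)}\ \ every commutator of two contractions is a sum of $n$
elements $[[a,b],[c,d]]$ with $a,b,c,d$ of norm $\leq n$, and\\[.2em]
\textup{(ii)}\ if $a$ and $z$ are contractions and $z^2=0$, then $[a,z]$
is a sum of $n$ square-zero elements of norm $\leq n$.\\[.2em]
Likewise, for each $k$ there is an $n$ such that in every $C^*$-algebra,
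every contraction $x$ with $x^k=0$ is a sum of $n$ square-zero elements of
norm $\leq n$.
\end{corollary}

\begin{proof}
If one of these statements failed for every $n$, we could choose for each
$n$ a counterexample in some $C^*$-algebra $A_n$. Taken together, these
give elements of $\prod_nA_n$, to which we can apply
Corollary~\ref{C.perfect}, Theorem~\ref{T.Lie} or Theorem~\ref{T.nil}
respectively. Projecting the resulting expression to $A_n$ for large $n$
gives a contradiction. Since zero summands are allowed, a common $n$ can
be used in~(i) and~(ii).
\end{proof}

\subsection{Factoring through finitely many ultraproducts}
Following \cite[\S4.2]{Ber}, call two ideals of a Lie algebra $B$
\emph{almost direct factors} if their sum is $B$ and each is the
centralizer of the other. It is shown there, after Bergman and Nahlus,
that if $B$ has ascending chain condition on almost direct factors, then a
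homomorphism from a direct product onto $B$ factors through finitely many
ultraproducts, once one divides $B$ by its center $Z(B)$. We shall run the
same argument. Corollary~\ref{C.perfect} lets us keep the center.

For $A=\prod_IA_i$, $L=[A,A]$, and $\U$ an ultrafilter on $I$, let $L/\U$
denote the quotient of $L$ by its ideal of elements that vanish on a
member of $\U$.

\begin{proposition}\label{P.factor}
Let $A=\prod_IA_i$ be a product of $C^*$-algebras, let $L=[A,A]$, and let
$f:L\to B$ be a surjective homomorphism of Lie algebras, where $B$ has
ascending chain condition on almost direct factors. Then $f$ factors as
\[
L\ \to\ L/\U_0\times\dots\times L/\U_{n-1}\ \to\ B
\]
for some finite family of ultrafilters $\U_0,\dots,\U_{n-1}$ on $I$.
\end{proposition}

\begin{proof}
For $J\subseteq I$, let $A_J$ consist of the elements of $A$ supported in
$J$, and let $L_J=[A_J,A_J]=L\cap A_J$. Then $L=L_J\oplus L_{I-J}$, and
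\[
\F\ =\ \{J\subseteq I\mid f(L_{I-J})=0\}
\]
is a filter on $I$. By \cite[Lemma~3]{Ber}, a filter $\F$ is an
intersection of finitely many ultrafilters if and only if every partition
of $I$ into sets $J_0,J_1,\dots$ has a member whose complement is in $\F$.

Suppose we had a partition with $f(L_{J_m})\neq 0$ for all $m$. If $B$ is
the sum of two commuting ideals, then adding $Z(B)$ to each gives a pair
of almost direct factors. So the ideals
\[
B_m\ =\ f(L_{J_0\cup\dots\cup J_{m-1}})+Z(B)
\]
form an ascending chain of almost direct factors. Now $f(L_{J_m})$
centralizes $B_m$. But by Corollary~\ref{C.perfect} it is a nonzero perfect
Lie algebra, so it does not centralize $B_{m+1}$, which contains it. Hence
the chain is strictly increasing, contrary to hypothesis.

Thus $\F=\U_0\cap\dots\cap\U_{n-1}$ for some distinct ultrafilters $\U_m$.
The kernel of $L\to\prod_mL/\U_m$ consists of elements that vanish on a
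member of $\F$, so it is annihilated by $f$. That map is surjective,
because we can choose pairwise disjoint sets, one from each $\U_m$. This
gives the factorization.
\end{proof}

\section{Further thoughts on Robert's question}\label{S.thoughts}

What is left of~\eqref{q.Robert} is a question about homomorphic images
alone.

\begin{proposition}\label{P.equiv}
For a $C^*$-algebra $A$, the following conditions are equivalent.
\stmt{d.N=}{$N=[A,A]$.}
\stmt{d.K=}{$K_0=K$.}
\stmt{d.domain}{Every quotient of $A$ by a \textup{(}not necessarily
closed\textup{)} ideal which is a domain is commutative.}
\end{proposition}

\begin{proof}
By~\eqref{d.NN}, we always have $N\subseteq[A,A]$ and $K_0\subseteq K$.
Clearly~\eqref{d.N=} implies~\eqref{d.K=}. Conversely,
if~\eqref{d.K=} holds, then Proposition~\ref{P.double} and
Theorem~\ref{T.Lie} give $[A,A]\subseteq[A,K]=[A,K_0]=N$. The equivalence
of~\eqref{d.K=} and~\eqref{d.domain} follows from the last sentence of
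Lemma~\ref{L.prime}.
\end{proof}

I do not know whether~\eqref{d.domain} always holds. In the proof of
Proposition~\ref{P.double}, every term $y_s$ has square zero, since
$U_{ji}$ and $U_{ji'}$ are disjoint. By the sorting used to
prove~\eqref{d.level}, the terms belonging to any one value of $j$ can be
regrouped into a bounded number of square-zero elements. The trouble comes
from combining infinitely many values of $j$. For double commutators,
Assouad's functions did this for us, since finitely many of them serve at
all scales at once. I have found nothing that does the same for
square-zero elements.

\end{document}
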